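\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Kc}{\mathcal{K}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The sharp memory condition for the weakly nonlinear\\ infinite-times renewal equation}
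\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A population of neurons which relax to equilibrium when isolated is expected to do so when they are weakly connected. We determine how much memory this principle tolerates. The model is the nonlinear infinite-times renewal equation, where the spikes older than the last $N$ change the firing rate by at most $\eps_N$.

If $\sum\eps_N/\sqrt N$ converges, then for small connectivity there is a unique steady state and it attracts all solutions, whatever the transmission delays. If the series diverges, there is a rate for which isolated neurons relax, while the network has infinitely many steady states for a dense set of small connectivities. In the first case we also prove convergence rates, uniform-in-time approximation by $N$-times equations and by finite networks, and a criterion for nonlinear stability valid at any connectivity.
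\end{abstract}

\section{Introduction}

The firing rate of a neuron depends on its own past spikes and on the input it receives from the network. Let $s=(s_1,s_2,\dots)$, with $0\le s_1\le s_2\le\dots$, list the ages of the past spikes. In a large homogeneous population, the distribution $n(t,s)$ of these ages solves the nonlinear infinite-times renewal equation
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\p_t n+\sum_{i=1}^\infty\p_{s_i}n+p(s,X(t))\,n=0,\\
&n(t,0,s_1,s_2,\dots)=p(s,X(t))\,n(t,s),\\
&A(t)=\int p(s,X(t))\,n(t,ds),\qquad X(t)=J\int_{[0,\infty)}A(t-u)\,b(du).
\end{aligned}
\right.
\end{equation}
Here $A$ is the activity of the network, $X$ is the input, $J\in\R$ is the connectivity, and the probability measure $b$ is the distribution of delays. The first two lines are understood in the weak sense of Section~\ref{sec:not}. We measure the memory by a sequence $\eps_N\downarrow0$ such that
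\[
|p(s,x)-p(s',x)|\le\eps_N\qquad\text{when } s_1=s_1',\dots,s_N=s_N' .
\]

The linear equation, $J=0$, was introduced by Dou, Perthame, Qi, Salort and Zhou \cite{DPQSZ}. For rates between two positive constants $a_-$ and $a_+$, they prove convergence to a steady state in two situations: when $\eps_N=o(N^{-1}(a_-/a_+)^N)$, and when $p$ has a small Lipschitz constant for an exponentially weighted distance. They ask about the long time behaviour for more general rates and for nonlinear equations. Our purpose is to show that the weakly nonlinear problem is governed by the condition
\begin{equation}\label{S}
\sum_{N=1}^\infty\frac{\eps_N}{\sqrt N}<\infty .
\end{equation}

\textbf{Motivations from neuroscience.} A basic theorem on time-elapsed models says that weakly connected networks desynchronize. With one elapsed time it goes back to Pakdaman, Perthame and Salort \cite{PPS}. It was extended by spectral methods \cite{MiW}, by Doeblin's theorem \cite{CY}, and by comparison principles for Volterra equations \cite{CCT1}. It also holds with two elapsed times \cite{TPS} and with an additional leaky memory variable \cite{FS}. These results rest on the exponential relaxation of the uncoupled equation. In cortical neurons, however, the effect of a spike has been observed to fade like a power law \cite{PNMG}. Exponential relaxation cannot be expected for slowly fading memory, and one has to ask whether a weak connectivity regime exists at all.

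\textbf{Relation to chains with complete connections.} The discrete-time analogue of the linear equation is a chain with complete connections, or $g$-chain \cite{DF}. For positive kernels on a finite alphabet, the stationary law is unique when the variations are square summable \cite{JO}. It is also unique when the variations of $\log g$ are eventually below $c/\sqrt N$ with $c<2$ \cite{BCJO}. Uniqueness can fail in $\ell^{2+\delta}$ for any $\delta>0$ \cite{BHS}. Mixing rates for non-summable variations were obtained by block couplings in \cite{GT}. These works concern a single chain. Condition \eqref{S} is strictly stronger than square summability, as the example $\eps_N=1/(\sqrt N\log(N+1))$ shows. Thus the network has a different threshold from the isolated neuron.

\textbf{Content of the paper.} The main result, Theorem~\ref{th:main}, covers every sequence $\eps_N\downarrow 0$. Under \eqref{S}, there is a range of connectivities, independent of the delays, in which a unique steady state attracts all solutions. No smallness of the memory is needed and an absolute refractory period is allowed. When \eqref{S} fails, we build a rate for which the linear equation relaxes for each constant input, whereas \eqref{eq:main} has infinitely many steady states for a dense $G_\delta$ set of small $J>0$.

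Under \eqref{S} we then develop the perturbation theory. A memory $\eps_N\simeq N^{-\gamma}$ with $\gamma>1/2$ gives the convergence rate $t^{-\gamma}$, and an exponential memory gives an exponential rate, if the delays have corresponding tails (Theorem~\ref{th:rates}). Uniformly in time, the $N$-times equation approximates \eqref{eq:main} with error $O(\eps_N)$ (Theorem~\ref{th:N}), and a network of $M$ neurons does so with error $O(M^{-1/2})$ (Theorem~\ref{th:M}). At any connectivity, a condition on the characteristic equation implies nonlinear stability (Theorem~\ref{th:local}).

The positive results all come from one estimate. We cut the past into dyadic intervals and measure a perturbation of the rate on each of them by its relative entropy. An interval of length $T$ then costs $\sqrt T$, where Duhamel's formula in total variation would cost $T$. The resulting series resembles the one in the central limit theorem of Maxwell and Woodroofe \cite{MW}. For finite networks we use the entropy inequality in the manner of Jabin and Wang \cite{JW}.

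\textbf{Outline of the paper.} Section~\ref{sec:not} gives the assumptions and the notion of solution. Section~\ref{sec:lin} contains the estimates for the linear equation. The main theorem and the rates are proved in Section~\ref{sec:weak}, the two approximation results in Section~\ref{sec:limits}, and the stability criterion in Section~\ref{sec:local}. The classical tools we use are recalled in the appendices.

\section{Notations}\label{sec:not}

\paragraph{General notations.}
As in \cite{DPQSZ}, we set $\Cc_N=\{0\le s_1\le\dots\le s_N\}$ and $\Cc_\infty=\{0\le s_1\le s_2\le\dots\}$, with the product topology, and
\[
[s]_N=(s_1,\dots,s_N),\qquad \tau s=(0,s_1,s_2,\dots),\qquad s+t=(s_1+t,s_2+t,\dots).
\]
For a measure $n$, we write $n^{(K)}$ for its marginal on $\Cc_K$, $\|n\|_{\mathcal M^1}$ for its total variation norm, and $\langle n,f\rangle=\int f\,dn$. Functions on $\Cc_\infty$ are always bounded and Borel. The Laplace transform of $b$ is $\widehat b$.

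We fix constants $0<a_-<a_+$ and $\sigma\ge0$, and a positive nonincreasing sequence $\eps=(\eps_N)_{N\ge0}$ tending to $0$, with $\eps_0\ge a_+$. We define
\[
\var_Nf=\sup\{|f(s)-f(s')|:[s]_N=[s']_N\},\qquad \osc f=\var_0f,\qquad
|f|_\eps=\sup_{N\ge0}\frac{\var_Nf}{\eps_N}.
\]
For probability measures we use the distance $d_\eps(n,\tilde n)=\sup\{\langle n-\tilde n,f\rangle:|f|_\eps\le1\}$. It controls every marginal, since
\begin{equation}\label{eq:marg}
\|n^{(K)}-\tilde n^{(K)}\|_{\mathcal M^1}\le \frac{2}{\eps_{K-1}}\,d_\eps(n,\tilde n).
\end{equation}

\paragraph{Assumptions and weak solutions.}
The rate $p:\Cc_\infty\times\R\to\R$ is Borel and satisfies
\begin{gather}
a_-\one_{s_1\ge\sigma}\le p(s,x)\le a_+\one_{s_1\ge\sigma},\qquad |p(s,x)-p(s,x')|\le|x-x'|,\label{H1}\\
\var_Np(\cdot,x)\le\eps_N\qquad\text{for all } N\ge0,\ x\in\R.\label{H2}
\end{gather}
The number $\sigma$ is the refractory period. The Lipschitz constant has been absorbed in $J$. The rates $\sum_i\varphi_i([s]_i)$ of \cite{DPQSZ} are covered, with $\sigma=0$ and $\eps_N=\sum_{i>N}\|\varphi_i\|_\infty$ for $N\ge1$.

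A \emph{linear rate} is a Borel function $q(t,s)$, $t\ge0$, with $a_-\one_{s_1\ge\sigma}\le q\le a_+\one_{s_1\ge\sigma}$. It is \emph{admissible} if $|q(t,\cdot)|_\eps\le1$ for all $t$.

\begin{definition}\label{def:sol}
A weakly continuous curve of probability measures $n(t)$ on $\Cc_\infty$ solves the linear equation with rate $q$ if, for all $T,K$ and $\psi\in C^1_b([0,T]\times\Cc_K)$,
\[
\langle n(T),\psi(T)\rangle-\langle n(0),\psi(0)\rangle
=\int_0^T\Big\langle n(t),\p_t\psi+\sum_{i=1}^K\p_{s_i}\psi+q\,(\psi\circ\tau-\psi)\Big\rangle dt .
\]
The data for \eqref{eq:main} are $n(0)$ and a Borel past activity $A:(-\infty,0)\to[0,a_+]$. A solution is a pair $(n,A)$, with $A$ Borel, such that $n$ solves the linear equation with rate $p(s,X(t))$ and the last line of \eqref{eq:main} holds for all $t\ge0$. A steady state is a solution with $n$ constant and $A$ constant on $\R$.
\end{definition}

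A \emph{spike process} is an adapted process $S_t\in\Cc_\infty$, on some filtered probability space, driven by a counting process $\Nc$. It moves by translation between the jumps of $\Nc$ and goes to $\tau S_{t-}$ at a jump. We require that $\Nc$ have a predictable intensity $\lambda_t$ which vanishes when the first coordinate of $S_{t-}$ is less than $\sigma$, and lies in $[a_-,a_+]$ otherwise.

For a linear rate $q$, thinning a Poisson process of rate $a_+$ gives a Markov spike process with $\lambda_t=q(t,S_{t-})$. Its transition operators are $P_{u,t}f(s)=\E[f(S_t)\,|\,S_u=s]$. We write $P_t=P_{0,t}$ when $q$ does not depend on time.

\begin{lemma}[Well-posedness]\label{lem:wp}
The linear equation has a unique solution, given by $\langle n(t),f\rangle=\langle n(0),P_{0,t}f\rangle$. If \eqref{H1} holds and $|J|\,b(\{0\})<1$, then \eqref{eq:main} has a unique solution.
\end{lemma}

\begin{proof}
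The law of the Markov spike process is a solution. For any solution, the test functions $e^{-a_+(t-v)}f([s+t-v]_K)$ give
\[
\langle n(t),f\rangle=e^{-a_+t}\langle n(0),f_t\rangle+\int_0^te^{-a_+(t-v)}\big\langle n(v),\,q\,f_{t-v}\circ\tau+(a_+-q)f_{t-v}\big\rangle dv,
\]
where $f_u=f(\cdot+u)$. This identity extends to all $f$ by a monotone class argument. Consider two solutions with the same initial datum and with rates satisfying $|q-\tilde q|(v,\cdot)\le\rho(v)$. Gronwall's lemma yields
\[
\|n(t)-\tilde n(t)\|_{\mathcal M^1}\le2\int_0^te^{a_+(t-v)}\rho(v)\,dv,
\]
which proves linear uniqueness. It also shows that the map $A\mapsto\langle n,p(\cdot,X)\rangle$, on Borel functions $[0,\infty)\to[0,a_+]$ with the norm $\sup_te^{-\lambda t}|A(t)|$, has Lipschitz constant at most $|J|\,\widehat b(\lambda)\big(1+\frac2{\lambda-a_+}\big)$. This is less than $1$ for large $\lambda$.
\end{proof}

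\section{The linear equation with slowly fading memory}\label{sec:lin}

We measure the loss of the initial condition by the nonincreasing function
\[
\kappa(T)=\sup\{\osc P_{u,t}f:\ t-u\ge T,\ |f|_\eps\le1,\ q\text{ admissible}\}\le\eps_0 .
\]
It depends only on $a_\pm$, $\sigma$ and $\eps$.

\subsection{A Doeblin estimate on spike trains}

Two solutions may remain mutually singular on $\Cc_\infty$ for all times \cite[Section 7]{DPQSZ}. We therefore compare only the spikes produced after the initial time. Let $\Pi(R)$ be the number of points in $(0,R]$ of a renewal process whose increments are $\sigma$ plus an exponential variable of rate $a_-$. The number of spikes of a spike process in an interval of length $R$ stochastically dominates $\Pi(R)$. By Chernoff's bound, for some $c,C>0$,
\begin{equation}\label{eq:e}
e(R):=\E\,\eps_{\Pi(R)}\le\eps_{\lfloor cR\rfloor}+C\exp(-cR).
\end{equation}

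\begin{lemma}\label{lem:doeblin}
Assume $\sum\eps_N^2<\infty$ and set $h_N=a_-^{-1}(\sum_{k\ge N}\eps_k^2)^{1/2}$. There is $\theta<1$ such that, for all admissible $q$, all $f$ and all $R=t-u\ge0$,
\begin{align}
\osc P_{u,t}f&\le\theta\osc f+\E\var_{\Pi(R)}f,\label{eq:D0}\\
\var_NP_{u,t}f&\le h_N\osc f+\E\var_{N+\Pi(R)}f,\qquad N\ge1.\label{eq:DN}
\end{align}
\end{lemma}

\begin{proof}
Let $Q_s$ be the law of the spike train on $(u,t]$ when $S_u=s$. Suppose first that $[s]_N=[s']_N$ with $N\ge1$. Along a common train, the two rates vanish at the same times, and they differ by at most $\eps_{N+k}$ after $k$ spikes. The non-refractory waiting time before each spike has mean at most $1/a_-$. Hence \eqref{eq:girsanov} gives $H(Q_s|Q_{s'})\le h_N^2$. By \eqref{eq:pinsker}, the trains can be coupled so as to agree with probability at least $\max(1-h_N,\frac12e^{-h_1^2})$.

For arbitrary $s,s'$, the densities of the first spike time are both at least $a_-e^{-a_+(v-u)}$ for $v>u+\sigma$. After a common first spike, the case $N=1$ applies. So the trains can be made to agree with probability at least
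\[
1-\theta:=\frac{a_-}{2a_+}\exp(-a_+\sigma-h_1^2).
\]
When the trains agree and contain $\nu$ spikes, the final states share $N+\nu$ coordinates, with $N=0$ in the second case. Since $\var_kf$ is nonincreasing in $k$, both inequalities follow.
\end{proof}

A first consequence is a continuous-time counterpart of the theorem of Johansson and \"Oberg \cite{JO}.

\begin{proposition}[Linear relaxation]\label{pr:linear}
If $\sum\eps_N^2<\infty$, then $\kappa(T)\to0$ as $T\to\infty$. For an admissible rate independent of time, there is a unique steady state $n^*$, and every solution satisfies $d_\eps(n(t),n^*)\le\kappa(t)$.
\end{proposition}

\begin{proof}
For $|f|_\eps\le1$, \eqref{eq:DN} gives $\var_NP_{u,t}f\le\omega_N:=\eps_0h_N+\eps_N$, which is also true for $N=0$. Then \eqref{eq:D0} gives $\kappa(T+R)\le\theta\kappa(T)+\E\,\omega_{\Pi(R)}$. Letting $T\to\infty$ and then $R\to\infty$, we get $\kappa(\infty)=0$.

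Let $q$ be independent of time. The intervals $[\inf P_tf,\sup P_tf]$ are nested and have length at most $\kappa(t)|f|_\eps$. By \eqref{eq:marg}, the marginals of all solutions converge in total variation to one consistent family. Let $n^*$ be its Kolmogorov extension. Any $f$ with $\var_Nf\to0$ is a uniform limit of functions of finitely many variables, so $P_Tf\to\langle n^*,f\rangle$ for such $f$. Applying this to $f$ and to $P_tf$, with $|f|_\eps\le1$, shows that $n^*$ is stationary. The estimate and the uniqueness follow from the definition of $\kappa$.
\end{proof}

\subsection{Perturbation of the rate}

We set, for $j,k\ge0$,
\[
\ell_j=2^j-1,\qquad\kappa_j=\kappa(\ell_j),\qquad\beta_j=\frac{2^{j/2}\kappa_j}{\sqrt{a_-}},\qquad\Gamma_k=1+\sum_{j\le k}\beta_j,\qquad\Gamma=1+\sum_{j\ge0}\beta_j .
\]
For a function $\rho\ge0$ on $[0,\infty)$ and $t\ge0$, we write $t_j=(t-\ell_j)_+$ and
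\[
\Vc_j\rho(t)=\frac{\kappa_j}{\sqrt{a_-}}\Big(\int_{t_{j+1}}^{t_j}\rho(v)^2dv\Big)^{1/2},\qquad\Vc\rho=\sum_{j\ge0}\Vc_j\rho .
\]
The operator $\Vc$ is monotone and sublinear, and $\Vc_j\rho(t)\le\beta_j\sup_{[t_{j+1},t_j]}\rho$.

\begin{lemma}[Dyadic comparison]\label{lem:comp}
Let $q$ be admissible, with transition operators $P_{u,t}$. Let $S^1,\dots,S^M$ be spike processes for a common filtration, without simultaneous spikes, whose intensities satisfy
\[
\frac1M\sum_{i=1}^M\E\big|\lambda^i_v-q(v,S^i_{v-})\big|^2\le\rho(v)^2 .
\]
For $|f|_\eps\le1$ and $t\ge0$, write
\[
\frac1M\sum_i\big[f(S^i_t)-P_{0,t}f(S^i_0)\big]=\sum_{j\ge0}D_j,\qquad
D_j=\frac1M\sum_i\big[P_{t_j,t}f(S^i_{t_j})-P_{t_{j+1},t}f(S^i_{t_{j+1}})\big].
\]
Then
\begin{equation}\label{eq:comp}
|\E D_j|\le\Vc_j\rho(t)\quad\text{if }M=1,\qquad\qquad
(\E D_j^2)^{1/2}\le\Vc_j\rho(t)+\frac{\kappa_j}{\sqrt M}\quad\text{for all }M.
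\end{equation}
\end{lemma}

\begin{proof}
If $t_j=0$ then $D_j=0$. Otherwise $\osc P_{t_j,t}f\le\kappa_j$, and we may assume $\kappa_j>0$. Let $\widetilde\PP$ be the probability, given by Appendix~\ref{ap:entropy}, which replaces the intensities by $q(v,S^i_{v-})$ on $(t_{j+1},t_j]$. We have
\[
H(\PP|\widetilde\PP)\le\frac M{a_-}\int_{t_{j+1}}^{t_j}\rho^2 .
\]
Under $\widetilde\PP$, and conditionally on the past at time $t_{j+1}$, $D_j$ is the mean of $M$ independent centred variables, each lying in an interval of length $\kappa_j$. For $M=1$, Pinsker's inequality applied to $P_{t_j,t}f(S_{t_j})$ gives the first bound.

For general $M$, Hoeffding's lemma gives $\widetilde\E e^{\xi D_j}\le\exp(\xi^2\kappa_j^2/8M)$ for all real $\xi$. We take $\xi=\sqrt{2M}\,Z/\kappa_j$ and average over a standard Gaussian variable $Z$, to find
\[
\widetilde\E\exp(MD_j^2/\kappa_j^2)\le\E e^{Z^2/4}=\sqrt2 .
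\]
By \eqref{eq:DV}, $M\,\E D_j^2/\kappa_j^2\le H(\PP|\widetilde\PP)+1$. This gives the second bound.
\end{proof}

\subsection{The gain is finite}

Lemma~\ref{lem:comp} is useful for large times when $\Gamma<\infty$. To prove this we apply the lemma to the neuron's own memory: a change in the remote past is a small perturbation of the rate.

\begin{proposition}\label{pr:gain}
Assume \eqref{S}. Then $\Gamma<\infty$, and $|P_{u,t}f|_\eps\le\Gamma|f|_\eps$ for all admissible rates and all $u\le t$.
\end{proposition}

\begin{proof}
Since $\sqrt N\eps_N\le\sum_{k=1}^N\eps_k/\sqrt k$, we have $\eps_N^2\le C\eps_N/\sqrt N$. Thus Lemma~\ref{lem:doeblin} applies. Let $|f|_\eps\le1$.

\emph{First step. Propagation of the seminorm.} We claim that
\begin{equation}\label{eq:reg}
|P_{u,t}f|_\eps\le\Gamma_k\qquad\text{when }t-u\le\ell_{k+1}.
\end{equation}
Shifting $q$ in time, we may take $u=0$. The bound on $\var_0$ is clear. Let $[s]_N=[s']_N$ with $N\ge1$. Let $S'$ be the Markov process started at $s'$, and let $S$ start at $s$ and spike at the same times as $S'$. The first $N$ coordinates of $S$ and $S'$ always agree. Therefore $|P_{0,t}f(s')-\E f(S_t)|\le\eps_N$.

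Moreover $S$ is a spike process with intensity $q(v,S'_{v-})$, so Lemma~\ref{lem:comp} applies to it with $M=1$ and $\rho=\eps_N$. Only the indices $j\le k$ contribute, and we get $|\E f(S_t)-P_{0,t}f(s)|\le(\Gamma_k-1)\eps_N$. This proves \eqref{eq:reg}.

\emph{Second step. A recursion between scales.} We pass from $P_{t-\ell_k,t}f$ to $P_{t-\ell_{k+1},t}f$ in $m$ steps of length $2^k/m$. At each step we use \eqref{eq:D0} and \eqref{eq:reg}. This gives
\begin{equation}\label{eq:rec}
\kappa_{k+1}\le\theta^m\kappa_k+\frac{e(2^k/m)}{1-\theta}\,\Gamma_k .
\end{equation}
Fix $m$ with $\sqrt2\,\theta^m\le\frac12$. Then $\beta_{k+1}\le\frac12\beta_k+r_k\Gamma_k$ with $r_k=C2^{k/2}e(2^k/m)$. By \eqref{eq:e}, \eqref{S} and Cauchy's condensation test, $\sum r_k<\infty$. Summing over $k\le n$ we find
\[
\Gamma_{n+1}\le1+2\beta_0+2\sum_{k\le n}r_k\Gamma_k .
\]
The discrete Gronwall lemma gives $\Gamma\le(1+2\beta_0)\exp(2\sum r_k)$. The last assertion follows from \eqref{eq:reg}.
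\end{proof}

\begin{corollary}\label{cor:stab}
Assume \eqref{S}. Let $n$ and $\tilde n$ solve the linear equations with rates $q$ and $\tilde q$, where $q$ is admissible and $|\tilde q-q|(t,\cdot)\le\rho(t)$ with $\rho$ bounded. Then
\begin{gather}
d_\eps(\tilde n(t),n(t))\le\min\big\{\kappa(t),\Gamma d_\eps(\tilde n(0),n(0))\big\}+\Vc\rho(t),\label{eq:stabn}\\
|\langle\tilde n(t),\tilde q(t)\rangle-\langle n(t),q(t)\rangle|\le\rho(t)+d_\eps(\tilde n(t),n(t)),\label{eq:stabA}\\
\Vc\rho(t)\le(\Gamma-1)\sup_{[0,t]}\rho,\qquad\limsup_{t\to\infty}\Vc\rho\le(\Gamma-1)\limsup_{t\to\infty}\rho .\label{eq:V}
\end{gather}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:comp}, applied to the Markov process with rate $\tilde q$, bounds $\langle\tilde n(t),f\rangle-\langle\tilde n(0),P_{0,t}f\rangle$ by $\Vc\rho(t)$. The remaining term $\langle\tilde n(0)-n(0),P_{0,t}f\rangle$ is bounded by the definition of $\kappa$ or by Proposition~\ref{pr:gain}. Inequality \eqref{eq:stabA} holds because $|q(t,\cdot)|_\eps\le1$. Finally \eqref{eq:V} follows from $\sum\beta_j=\Gamma-1$ and dominated convergence.
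\end{proof}

\section{The weak connectivity regime}\label{sec:weak}

\subsection{Idea and main result}

From its last $N$ interspike intervals, a neuron can detect a change of input of size $N^{-1/2}$. Assumption \eqref{H2} lets it respond by changing its rate by $\eps_N$. The memory at depth $N$ can therefore multiply a small input by $\sqrt N\eps_N$. The contributions of the depths $N=2^j$ add up, and $\sum2^{j/2}\eps_{2^j}$ converges exactly when \eqref{S} holds. If the total is infinite, no connectivity is small compared with it.

\begin{theorem}[Sharp memory condition]\label{th:main}
Let $a_\pm$, $\sigma$ and $\eps$ be as in Section~\ref{sec:not}.

(i) Assume $\sum\eps_N/\sqrt N<\infty$, so that $\Gamma=\Gamma(a_\pm,\sigma,\eps)$ is finite. Let $p$ satisfy \eqref{H1}--\eqref{H2}, let $|J|<1/\Gamma$, and let $b$ be any delay distribution. Then \eqref{eq:main} has a unique steady state $(n^*,A^*)$, and every solution satisfies
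\begin{equation}\label{eq:conv}
d_\eps(n(t),n^*)+|A(t)-A^*|\to0\qquad\text{as }t\to\infty .
\end{equation}
In particular, every marginal converges in total variation.

(ii) Assume $\sum\eps_N/\sqrt N=\infty$. Then there are a rate $p$ satisfying \eqref{H1}--\eqref{H2} and a number $J_1>0$ with the following two properties. For each $x\in\R$, the linear equation with rate $p(\cdot,x)$ has a unique steady state, and all marginals of all solutions converge to those of this state in total variation. For every $J$ in a dense $G_\delta$ subset of $(0,J_1)$ and every $b$, Equation \eqref{eq:main} has infinitely many steady states.
\end{theorem}

\subsection{When the series converges}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Since $\Gamma\ge1$, Lemma~\ref{lem:wp} applies.

\emph{First step. The steady state.} Let $n_x$ be the steady state for the rate $p(\cdot,x)$, given by Proposition~\ref{pr:linear}, and let $F(x)=\langle n_x,p(\cdot,x)\rangle$. We apply Corollary~\ref{cor:stab} to $n_x$ and $n_{x'}$ and let $t\to\infty$. This gives $|F(x)-F(x')|\le\Gamma|x-x'|$. The steady states of \eqref{eq:main} are the pairs $(n_x,F(x))$ with $x=JF(x)$. As $|J|\Gamma<1$, this equation has exactly one solution $x^*$.

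\emph{Second step. Convergence.} Set $y=A-A^*$ and $z=X-x^*$. Corollary~\ref{cor:stab}, with $q=p(\cdot,x^*)$ and $\rho=|z|$, gives for $t\ge0$
\begin{equation}\label{eq:loop}
d_\eps(n,n^*)\le\kappa+\Vc|z|,\qquad|y|\le\kappa+|z|+\Vc|z|,\qquad|z|\le|J|\;b*|y| .
\end{equation}
The function $y$ is bounded and $\kappa(t)\to0$. By \eqref{eq:V}, $\limsup|y|\le|J|\Gamma\limsup|y|$. Hence $y$, $z$ and $d_\eps(n,n^*)$ tend to $0$.
\end{proof}

\subsection{When the series diverges}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
\emph{First step. Reduction to a square summable sequence.} For $N\ge1$, let
\[
\eps_N'=\min(\eps_N,N^{-1/2}),\qquad\Sigma_N=1+\sum_{k=1}^N\frac{\eps'_k}{\sqrt k},\qquad\eps_N''=\frac{\eps'_N}{\Sigma_N}.
\]
By condensation, $\sum2^{j/2}\eps_{2^j}=\infty$. Hence $\sum\min(2^{j/2}\eps_{2^j},1)=\infty$, that is, $\Sigma_N\to\infty$. We have
\[
\frac{\eps''_N}{\sqrt N}=\frac{\Sigma_N-\Sigma_{N-1}}{\Sigma_N},\qquad(\eps_N'')^2\le\frac{\Sigma_N-\Sigma_{N-1}}{\Sigma_N^2}.
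\]
By the Abel--Dini theorem, the first series diverges and the second converges. Also $\eps''$ is nonincreasing and $\eps''\le\eps$. Replacing $\eps_N$ by $\eps_N''$ for $N\ge1$, we may assume $\sum\eps_N^2<\infty$. The assertion on the linear equation then follows from Proposition~\ref{pr:linear} and \eqref{eq:marg}.

\emph{Second step. The rate.} Put $x_0=(a_+-a_-)/2$, $c=\min(1,x_0/\eps_1)$ and $c_N=c(\eps_N-\eps_{N+1})$. Then
\[
\sum_{N\ge1}c_N\sqrt N=c\sum_{N\ge1}\eps_N\big(\sqrt N-\sqrt{N-1}\big)=\infty .
\]
We can thus split the positive integers into disjoint sets $E_1,E_2,\dots$ with $\sum_{N\in E_k}c_N\sqrt N=\infty$ for every $k$. Let $(x_k)_{k\ge1}$ be a dense sequence in $(0,x_0)$, and let $\pi(x)=1-e^{-(a_-+x)}$. For $N\in E_k$, let $m_N$ be a mode of the binomial law $\mathrm{Bin}(N-1,\pi(x_k))$. For $\xi=(\xi_i)_{i\ge1}$ with entries in $\{0,1\}$, define
\[
g(\xi)=\sum_{N\ge1}c_N\one_{\xi_1+\dots+\xi_N>m_N}\in[0,x_0].
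\]
Our rate is
\begin{equation}\label{eq:example}
p(s,x)=\one_{s_1\ge\sigma}\big(a_-+\min(x_+,x_0)\big)+\one_{s_1>\sigma+1}\,g(\xi(s)),\qquad\xi_i(s)=\one_{s_{i+1}-s_i\le\sigma+1}.
\end{equation}
It satisfies \eqref{H1}. The $N$-th term of $g(\xi(s))$ depends only on $[s]_{N+1}$. Therefore $\var_Kp\le\sum_{N\ge K}c_N\le\eps_K$ for $K\ge1$, and \eqref{H2} holds.

\emph{Third step. Explicit steady states.} The memory acts only after age $\sigma+1$, so it does not influence whether an interval is shorter than $\sigma+1$. This makes the model solvable. Fix $x\in[0,x_0]$ and set $\alpha=a_-+x$. Let $(U_l)_{l\in\Z}$ be independent exponential variables of rate $\alpha$. The variables $B_l=\one_{U_l\le1}$ are Bernoulli with parameter $\pi(x)$. Define the stationary sequences
\[
T_l=\sigma+\min(U_l,1)+\frac{\alpha\,(U_l-1)_+}{\alpha+g(B_{l-1},B_{l-2},\dots)},\qquad Z_l=(0,T_l,T_l+T_{l-1},\dots).
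\]
We have $\one_{T_l\le\sigma+1}=B_l$. Hence, given $Z_0$, the variable $T_1$ has hazard rate $v\mapsto p(Z_0+v,x)$. Also $Z_1=\tau(Z_0+T_1)$. The mean interval is
\begin{equation}\label{eq:mean}
\overline T(x)=\sigma+\frac{1-e^{-\alpha}}\alpha+e^{-\alpha}\,\E_{\pi(x)}\frac1{\alpha+g(\xi)},
\end{equation}
where, under $\E_\pi$, the $\xi_i$ are independent Bernoulli variables with parameter $\pi$. Define
\[
\langle n_x,f\rangle=\frac1{\overline T(x)}\,\E\int_0^{T_1}f(Z_0+v)\,dv .
\]
For $\psi\in C_b^1(\Cc_K)$ we have
\begin{align*}
\overline T(x)\Big\langle n_x,\sum_i\p_{s_i}\psi\Big\rangle&=\E[\psi(Z_0+T_1)-\psi(Z_0)],\\
\overline T(x)\big\langle n_x,p(\cdot,x)(\psi\circ\tau-\psi)\big\rangle&=\E[\psi(Z_1)-\psi(Z_0+T_1)].
\end{align*}
The sum vanishes by stationarity, so $n_x$ is the steady state for $p(\cdot,x)$. Its activity is $1/\overline T(x)$. Consequently, for $J>0$, each solution $x\in(0,x_0)$ of
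\[
\Phi(x):=x\,\overline T(x)=J
\]
gives a steady state of \eqref{eq:main}. Different solutions give different activities $x/J$.

\emph{Fourth step. Infinite slopes.} The function $\Phi$ is continuous, because the series defining $g$ converges uniformly. We claim that its right derivative is $-\infty$ at each $x_k$. Let
\[
G(\pi)=\E_\pi g=\sum_Nc_N\,\PP\big(\mathrm{Bin}(N,\pi)>m_N\big).
\]
Each probability is nondecreasing in $\pi$, with derivative $N\,\PP(\mathrm{Bin}(N-1,\pi)=m_N)$. By Chebyshev's inequality, $\mathrm{Bin}(N-1,\pi)$ gives mass at least $3/4$ to a set of at most $3\sqrt N$ integers. Its mode thus has mass at least $1/(4\sqrt N)$. Fatou's lemma gives
\[
\liminf_{\pi\downarrow\pi(x_k)}\frac{G(\pi)-G(\pi(x_k))}{\pi-\pi(x_k)}\ge\frac14\sum_{N\in E_k}c_N\sqrt N=\infty .
\]
For a fixed Bernoulli parameter, the right-hand side of \eqref{eq:mean} decreases with $\alpha$. Moreover $g$ is nondecreasing in each $\xi_i$, and $\alpha+g\le a_+$. The monotone coupling of Bernoulli variables therefore gives, for $x<x'$,
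\[
\overline T(x')-\overline T(x)\le-\frac{e^{-a_+}}{a_+^2}\big[G(\pi(x'))-G(\pi(x))\big].
\]
Since $\pi'(x_k)>0$ and $x_k>0$, the claim follows.

\emph{Fifth step. Counting the solutions.} Let $J_1=\Phi(x_0)$. Call $[u,v]\subset[0,x_0]$ an upcrossing of $J$ if $\Phi(u)<J<\Phi(v)$. Let $O_m$ be the open set of those $J\in(0,J_1)$ which have $m$ disjoint upcrossings. Since $\Phi(0)=0$, we have $O_1=(0,J_1)$.

We show that $O_{m+1}$ is dense in $O_m$. Take $J\in O_m$ and an open interval $W\ni J$, so small that the same $m$ upcrossings serve for all points of $W$. Let $[u,v]$ be one of them. The set $(u,v)\cap\Phi^{-1}(W)$ is open and nonempty, so it contains some $x_k$. By the fourth step it also contains a point $x'>x_k$ with $\Phi(x')<\Phi(x_k)$. For any $J'\in(\Phi(x'),\Phi(x_k))\subset W$, we may replace $[u,v]$ by the two upcrossings $[u,x_k]$ and $[x',v]$. Hence $J'\in O_{m+1}$.

By Baire's theorem, $\bigcap_mO_m$ is a dense $G_\delta$ subset of $(0,J_1)$. Each upcrossing contains a solution of $\Phi(x)=J$ in its interior, and this completes the proof.
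\end{proof}

\begin{remark}
The theorem also has a finite-dimensional meaning. Under \eqref{S}, all $N$-times equations satisfying \eqref{H1}--\eqref{H2} share the weak connectivity range $|J|<1/\Gamma$. If \eqref{S} fails, there is no common range. Indeed, truncating the series $g$ perturbs $\Phi$ uniformly little, and upcrossings are stable. So for $J\in O_m$, the $N$-times truncation of \eqref{eq:example} has at least $m$ steady states for all large $N$.
\end{remark}

\subsection{Rates of convergence}

\begin{theorem}\label{th:rates}
Take the assumptions of Theorem~\ref{th:main}(i).

(i) If $\eps_N=\eps_0(1+N)^{-\gamma}$ with $\gamma>1/2$, and $b((t,\infty))=O(t^{-\gamma})$, then the left-hand side of \eqref{eq:conv} is $O(t^{-\gamma})$.

(ii) If $\eps_N=\eps_0\varrho^N$ with $0<\varrho<1$, and $b$ has an exponential moment, then it decays exponentially.

Both bounds are uniform in the data.
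\end{theorem}

\begin{proof}
\emph{First step. Decay of $\kappa$.} In case (i), use \eqref{eq:rec} with $\Gamma_k\le\Gamma$ and with $m$ such that $\theta^m<2^{-\gamma}$. Together with \eqref{eq:e}, this gives $\kappa_k\le C2^{-k\gamma}$. Hence $\kappa(t)\le C(1+t)^{-\gamma}$.

In case (ii), $h_N\le C_1\eps_N$ for some $C_1\ge1/\eps_0$. With $\delta_R=\E\varrho^{\Pi(R)}$, Lemma~\ref{lem:doeblin} gives
\[
\osc P_{u,u+R}f\le\theta\osc f+\eps_0\delta_R|f|_\eps,\qquad|P_{u,u+R}f|_\eps\le C_1\osc f+\delta_R|f|_\eps .
\]
The spectral radius of the matrix of this system tends to $\theta$ as $R\to\infty$. Iterating with a large fixed $R$ shows that $\kappa$ decays exponentially.

\emph{Second step. A supersolution.} Fix $\eta>0$ such that $\theta_1:=|J|(1+\eta)(\Gamma+\eta)<1$. We look for a function $w>0$ on $\R$, equal to $1$ for $t\le0$, such that on $[0,\infty)$
\begin{equation}\label{eq:super}
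\kappa\le C_0w,\qquad b*w\le(1+\eta)w,\qquad w+\Vc w\le(\Gamma+\eta)w .
\end{equation}
In case (ii), take $w=e^{-\lambda t_+}$. Then $b*w\le w\int e^{\lambda u}b(du)$ and $\Vc w\le w\sum\beta_je^{\lambda\ell_{j+1}}$. By dominated convergence, \eqref{eq:super} holds for small $\lambda>0$.

In case (i), take $w=(1+t_+/R)^{-\gamma}$. For $0\le u\le(R+t)/2$ we have
\[
w(t-u)\le\min(2,1+u/R)^\gamma\,w(t).
\]
Longer delays contribute at most $C(R+t)^{-\gamma}$ to $b*w$. The indices with $\ell_{j+1}>(R+t)/2$ contribute at most $C(R+t)^{-\gamma}\|w\|_{L^2(0,\infty)}$ to $\Vc w$, and $\|w\|_{L^2(0,\infty)}=C\sqrt R$. Therefore
\[
\frac{b*w}w\le\int\min\Big(2,1+\frac uR\Big)^\gamma b(du)+CR^{-\gamma},\qquad
\frac{\Vc w}w\le\sum_j\beta_j\min\Big(2,1+\frac{\ell_{j+1}}R\Big)^\gamma+CR^{\frac12-\gamma}.
\]
So \eqref{eq:super} holds for large $R$.

\emph{Third step. Comparison.} Let $K=\max(a_+,C_0/(1-\theta_1))$. Suppose that $|y|\le Kw+c$ on $\R$ for some constant $c\ge0$. Then \eqref{eq:loop} and \eqref{eq:super} give $|y|\le Kw+\theta_1c$ for $t\ge0$. This also holds for $t<0$, since $|y|\le a_+$. Starting from $c=a_+$ and iterating, we obtain $|y|\le Kw$. The bound on $d_\eps(n,n^*)$ follows from \eqref{eq:loop}.
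\end{proof}

\begin{remark}
Consider the cost $V(s,s')=\sum_i\varrho^i\min(|s_i-s_i'|,a)$ of \cite[Section 7]{DPQSZ}. A function which is Lipschitz for $V$ has variations $O(\varrho^N)$. By Kantorovich duality, the transport distance for $V$ is at most $Cd_\eps$ when $\eps_N=\eps_0\varrho^N$. For $J=0$, Theorem~\ref{th:rates}(ii) thus gives exponential convergence in this distance for every $V$-Lipschitz rate with values in $[a_-,a_+]$, however large its Lipschitz constant.
\end{remark}

\section{Uniform-in-time limits as $N\to\infty$ and $M\to\infty$}\label{sec:limits}

In this section we take the assumptions of Theorem~\ref{th:main}(i) and fix a solution $(n,A)$ of \eqref{eq:main}, with input $X$. The rate $q(t,s)=p(s,X(t))$ is admissible.

\subsection{Finitely many elapsed times}

Let $p_N$ depend only on $[s]_N$ and $x$, and satisfy \eqref{H1} and $|p_N-p|\le\eps_N$. One may take $p_N(s,x)=p((s_1,\dots,s_N,s_N,\dots),x)$. Let $(\tilde n,A_N)$ solve \eqref{eq:main} with rate $p_N$ and the same data. Then $n_N=\tilde n^{(N)}$ solves the closed nonlinear $N$-times equation on $\Cc_N$.

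\begin{theorem}\label{th:N}
For all $t\ge0$ and $1\le K\le N$,
\[
|A_N(t)-A(t)|\le\frac{\Gamma\eps_N}{1-|J|\Gamma},\qquad
\|n_N^{(K)}(t)-n^{(K)}(t)\|_{\mathcal M^1}\le\frac2{\eps_{K-1}}\,\frac{\Gamma\eps_N}{1-|J|\Gamma}.
\]
\end{theorem}

\begin{proof}
Let $Y=\sup_t|A_N-A|\le a_+$. Corollary~\ref{cor:stab} applies with the constant $\rho=\eps_N+|J|Y$. It gives $Y\le\Gamma\rho$ and $d_\eps(\tilde n,n)\le\Gamma\rho$. The first inequality implies $\rho\le\eps_N/(1-|J|\Gamma)$. We conclude with \eqref{eq:marg}.
\end{proof}

\subsection{Finitely many neurons}

Assume that $b$ has a density in $L^2$, also denoted by $b$. The network consists of $M$ spike processes $S^i$ whose initial states are independent with law $n(0)$. Their intensities are $\lambda^i_t=p(S^i_{t-},X^M(t))$, where
\[
X^M(t)=J\int_{-\infty}^0b(t-v)A(v)\,dv+\frac JM\sum_{i=1}^M\int_{(0,t)}b(t-v)\,d\Nc^i_v .
\]
They are built by thinning $M$ independent Poisson processes. For one elapsed time and bounded time intervals, the limit $M\to\infty$ is studied in \cite{Che}. We write $\|\cdot\|_2$ for the norm of $L^2(\PP)$.

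\begin{theorem}[Propagation of chaos]\label{th:M}
There is $C$, depending only on $a_\pm,\sigma,\eps,J$ and $\|b\|_{L^2}$, such that for all $M\ge1$, $t\ge0$ and $|f|_\eps\le1$,
\[
\|X^M(t)-X(t)\|_2+\Big\|\frac1M\sum_{i=1}^Mf(S_t^i)-\langle n(t),f\rangle\Big\|_2\le\frac C{\sqrt M}.
\]
\end{theorem}

The order $M^{-1/2}$ is already attained by independent neurons.

\begin{proof}
Lemma~\ref{lem:comp} applies with $\rho(t)=\|X^M(t)-X(t)\|_2$. The variables $P_{0,t}f(S_0^i)$ are independent, with mean $\langle n(t),f\rangle$ and variance at most $\eps_0^2$. Hence
\begin{equation}\label{eq:emp}
\Big\|\frac1M\sum_if(S_t^i)-\langle n(t),f\rangle\Big\|_2\le\Vc\rho(t)+\frac{C_2}{\sqrt M},\qquad C_2=\eps_0+\sum_j\kappa_j<\infty .
\end{equation}
Let $\Lambda_t=\frac1M\sum_i\lambda_t^i$. Taking $f=q(t,\cdot)$, we obtain
\[
\|\Lambda_t-A(t)\|_2\le\rho(t)+\Vc\rho(t)+C_2M^{-1/2}.
\]
On the other hand,
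\[
X^M(t)-X(t)=J\int_0^tb(t-v)(\Lambda_v-A(v))\,dv+\frac JM\sum_i\int_{(0,t)}b(t-v)\,(d\Nc_v^i-\lambda^i_v\,dv).
\]
The compensated counting processes are orthogonal martingales. So the last term has norm at most $|J|\,\|b\|_{L^2}\sqrt{a_+/M}$. Since $|\Lambda-A|\le a_+$, the function $\rho$ is bounded, and \eqref{eq:V} gives
\[
\sup\rho\le|J|\Gamma\sup\rho+|J|\big(C_2+\sqrt{a_+}\,\|b\|_{L^2}\big)M^{-1/2}.
\]
As $|J|\Gamma<1$, this gives $\sup\rho\le CM^{-1/2}$. We conclude with \eqref{eq:emp}.
\end{proof}

\section{Stability for arbitrary connectivity}\label{sec:local}

Condition \eqref{S} also allows us to linearize \eqref{eq:main} when $J$ is not small. For one elapsed time, linear stability is studied through Volterra equations in \cite{CCT2}. Here the response kernel need not decay exponentially, but we shall see that it is integrable.

Let $(n^*,A^*)$ be a steady state. Set $x^*=JA^*$ and $q=p(\cdot,x^*)$, and let $P_t$ be the semigroup of $q$. We assume that there is a function $\dot p$ with
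\begin{equation}\label{H3}
\sup_s|p(s,x^*+z)-q(s)-z\dot p(s)|=o(|z|)\qquad\text{as }z\to0 .
\end{equation}
The linear response of a neuron is described by
\[
\chi_0=\langle n^*,\dot p\rangle,\qquad\chi(u)=\langle n^*,\dot p\,\Delta_u\rangle,\qquad\text{where }\Delta_u=(P_uq)\circ\tau-P_uq .
\]

\begin{theorem}[Linearized stability]\label{th:local}
Assume \eqref{S}, \eqref{H1}, \eqref{H2} and \eqref{H3}. Let $b$ have a density and let $J\in\R$. Then $\chi\in L^1(0,\infty)$. Suppose that
\begin{equation}\label{eq:char}
J\,\widehat b(\zeta)\big(\chi_0+\widehat\chi(\zeta)\big)\ne1\qquad\text{for all }\operatorname{Re}\zeta\ge0 .
\end{equation}
Then there are $\eta_0,C>0$ such that every solution with
\[
\eta:=d_\eps(n(0),n^*)+\sup_{t<0}|A(t)-A^*|\le\eta_0
\]
satisfies \eqref{eq:conv}, and $d_\eps(n(t),n^*)+|A(t)-A^*|\le C\eta$ for all $t\ge0$.
\end{theorem}

\begin{proof}
\emph{First step. The kernel is integrable.} Conditioning on the first spike shows that $v\mapsto P_{t-v}q(s+v)$ is absolutely continuous, with derivative $-(q\Delta_{t-v})(s+v)$. Hence, along any spike process, the increments of Lemma~\ref{lem:comp} with $M=1$ and $f=q$ are
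\begin{equation}\label{eq:mart}
D_j=\int_{(t_{j+1},t_j]}\Delta_{t-v}(S_{v-})\,\big(d\Nc_v-q(S_{v-})\,dv\big).
\end{equation}
Take the stationary Markov process and $t=\ell_{j+1}$. Since $|D_j|\le\kappa_j$, the martingale isometry gives $\int_{\ell_j}^{\ell_{j+1}}\langle n^*,q\Delta_u^2\rangle\,du\le\kappa_j^2$. By \eqref{H1}, $\dot p^2\le\one_{s_1\ge\sigma}\le q/a_-$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:chi}
\int_{\ell_j}^{\ell_{j+1}}|\chi(u)|\,du\le\beta_j .
\end{equation}

\emph{Second step. The remainder.} Let $y=A-A^*$, $z=X-x^*$ and $\delta_t=p(\cdot,X(t))-q$. Take expectations in \eqref{eq:mart} for the process with law $n(t)$, and sum over $j$. This gives
\[
y(t)=\langle n(0)-n^*,P_tq\rangle+\langle n(t),\delta_t\rangle+\int_0^t\langle n(t-u),\delta_{t-u}\Delta_u\rangle\,du .
\]
From now on convolutions are taken on $[0,t]$. Define $r$ by
\[
y(t)=\langle n(0)-n^*,P_tq\rangle+\chi_0z(t)+\chi*z(t)+r(t).
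\]
We claim that for every $\omega>0$ there is $\eta_1>0$ with the following property. If $|z|\le\eta_1$ and $d_\eps(n,n^*)\le\eta_1$ on $[0,t]$, respectively on $[0,\infty)$, then
\begin{equation}\label{eq:rem}
|r(t)|\le\omega\sup_{[0,t]}|z|,\qquad\text{respectively}\qquad\limsup_{t\to\infty}|r|\le\omega\limsup_{t\to\infty}|z| .
\end{equation}

The part of the integral in $y(t)$ with $\ell_j<u<\ell_{j+1}$ equals $\E D_j$. By \eqref{eq:comp} and \eqref{eq:chi}, these lags contribute at most $2\beta_j\sup_{[t_{j+1},t_j]}|z|$ to $|r(t)|$. Choose $k$ with $2\sum_{j\ge k}\beta_j\le\omega/2$.

It remains to treat the lags $u\le\ell_k$ and the term $\langle n(t),\delta_t\rangle$. By \eqref{H3}, $\delta_v=z(v)\dot p+o(|z(v)|)$ uniformly in $s$. The function $\dot p$ is a uniform limit of difference quotients, so $\var_N\dot p\to0$. By Proposition~\ref{pr:gain}, $\var_N\Delta_u\le2\Gamma\eps_N$, and also $|\Delta_u|\le a_+$. Thus $\dot p$ and $\dot p\Delta_u$ are approximated by bounded functions of $[s]_N$, uniformly in $s$ and $u$. By \eqref{eq:marg}, their integrals against $n(v)-n^*$ tend to $0$ with $\eta_1$, uniformly in $u$ and $v$. For small $\eta_1$, the remaining contribution to $|r(t)|$ is therefore at most $\frac\omega2\sup_{[t_k,t]}|z|$. This proves \eqref{eq:rem}.

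\emph{Third step. Conclusion.} The input solves
\[
z=\Kc*z+z_0+J\,b*r,\qquad\Kc=J(\chi_0b+b*\chi)\in L^1(0,\infty),
\]
where
\[
z_0(t)=J\int_{-\infty}^0b(t-v)y(v)\,dv+J\int_0^tb(t-v)\langle n(0)-n^*,P_vq\rangle\,dv .
\]
We have $|z_0|\le|J|\Gamma\eta$ and $z_0(t)\to0$. By \eqref{eq:char} and Appendix~\ref{ap:PW}, $\Kc$ has a resolvent $\vartheta\in L^1$. Let $K=1+\|\vartheta\|_{L^1}$ and choose $\omega$ with $K|J|\omega\le\frac12$.

The function $z$ is continuous, because $b\in L^1$ and $y$ is bounded, and $|z(0)|\le|J|\eta$. Let $\eta_2=\eta_1/2\Gamma$ and suppose $\eta\le\eta_2$. As long as $|z|\le\eta_2$, Corollary~\ref{cor:stab} gives $d_\eps(n,n^*)\le\eta_1$. The resolvent formula and \eqref{eq:rem} then give
\[
\sup_{[0,t]}|z|\le K|J|\Gamma\eta+\frac12\sup_{[0,t]}|z| .
\]
If $2K|J|\Gamma\eta<\eta_2$, continuity shows that $|z|\le2K|J|\Gamma\eta$ for all times. The second part of \eqref{eq:rem} now gives $\limsup|z|\le\frac12\limsup|z|$, so $z\to0$. The assertions on $n$ and $A$ follow from Corollary~\ref{cor:stab}.
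\end{proof}

\section{Conclusion and discussions}

A bound $\eps_N$ on the memory guarantees a weak connectivity regime if and only if $\sum\eps_N/\sqrt N<\infty$. Relaxation of the isolated neuron does not suffice, since its stationary activity may then depend on the input with infinite slope. Under \eqref{S}, the slope is bounded by the gain $\Gamma$, and the same constant controls the time-dependent problem.

Several questions are not settled here. Square summability in Proposition~\ref{pr:linear} is only a sufficient condition for the linear equation. The example \eqref{eq:example} produces many steady states under weak excitation, and we have not proved that weak inhibition with delay produces oscillations. Theorem~\ref{th:local} gives only the stable half of the principle of linearized stability. Finally, Theorem~\ref{th:M} uses the averaging over many neurons, and we do not know whether \eqref{S} is also the threshold for large sparse networks.

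\appendix

\section{Relative entropy and point processes}\label{ap:entropy}

Let $H(\PP|\widetilde\PP)=\E\log(d\PP/d\widetilde\PP)$ and $D=\sup_B|\PP(B)-\widetilde\PP(B)|$. There is a coupling of the two laws which agrees with probability $1-D$. The inequalities of Pinsker and of Bretagnolle and Huber \cite[Section 2.4]{Tsy} are
\begin{equation}\label{eq:pinsker}
D\le\sqrt{H/2},\qquad1-D\ge\tfrac12e^{-H}.
\end{equation}
For a bounded random variable $Y$, the entropy inequality is
\begin{equation}\label{eq:DV}
\E Y\le H(\PP|\widetilde\PP)+\log\widetilde\E e^Y .
\end{equation}

Let $\Nc^1,\dots,\Nc^M$ be counting processes without common jumps, with predictable intensities $\lambda^i$ for a filtration $(\mathcal F_t)$. Let $\tilde\lambda^i$ be predictable. Assume that $\lambda^i$ and $\tilde\lambda^i$ vanish together and otherwise lie in $[a_-,a_+]$. For $u<t$, Girsanov's theorem \cite[Chapter VI]{Bre} gives a probability $\widetilde\PP$ on $\mathcal F_t$, equivalent to $\PP$ and equal to it on $\mathcal F_u$, under which the intensities on $(u,t]$ are the $\tilde\lambda^i$. Its relative entropy is
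\begin{equation}\label{eq:girsanov}
H(\PP|\widetilde\PP)=\sum_i\E\int_u^t\Big(\lambda^i\log\frac{\lambda^i}{\tilde\lambda^i}-\lambda^i+\tilde\lambda^i\Big)dv\le\frac1{a_-}\sum_i\E\int_u^t|\lambda^i-\tilde\lambda^i|^2dv ,
\end{equation}
where the inequality comes from $\log x\le x-1$. When the intensities are given functions of the state at time $u$ and of the subsequent spikes, they determine the conditional law of the spikes given $\mathcal F_u$ \cite{Jac}. In particular, if $\tilde\lambda^i_v=q(v,S^i_{v-})$, then under $\widetilde\PP$ the $S^i$ are, conditionally on $\mathcal F_u$, independent Markov spike processes with rate $q$.

\section{The Paley--Wiener theorem}\label{ap:PW}

Let $\Kc\in L^1(0,\infty)$ satisfy $\widehat\Kc(\zeta)\ne1$ for $\operatorname{Re}\zeta\ge0$. Then there is $\vartheta\in L^1(0,\infty)$ such that, for every locally integrable $h$, the unique locally integrable solution of $z=\Kc*z+h$ on $[0,\infty)$ is $z=h+\vartheta*h$. See \cite[Chapter 2]{GLS}.

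\begin{thebibliography}{99}

\bibitem{BCJO} N. Berger, D. Conache, A. Johansson and A. \"Oberg, Doeblin measures: uniqueness and mixing properties, arXiv:2303.13891.

\bibitem{BHS} N. Berger, C. Hoffman and V. Sidoravicius, Non-uniqueness for specifications in $\ell^{2+\epsilon}$, \emph{Ergodic Theory Dynam. Systems} 38 (2018).

\bibitem{Bre} P. Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics}, Springer, 1981.

\bibitem{CCT1} M. J. C\'aceres, J. A. Ca\~nizo and N. Torres, Comparison principles and asymptotic behavior of delayed age-structured neuron models, arXiv:2502.13553.

\bibitem{CCT2} M. J. C\'aceres, J. A. Ca\~nizo and N. Torres, On the local stability of the elapsed-time model in terms of the transmission delay and interconnection strength, arXiv:2504.17358.

\bibitem{CY} J. A. Ca\~nizo and H. Yolda\c s, Asymptotic behaviour of neuron population models structured by elapsed-time, \emph{Nonlinearity} 32 (2019).

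\bibitem{Che} J. Chevallier, Mean-field limit of generalized Hawkes processes, \emph{Stochastic Process. Appl.} 127 (2017).

\bibitem{DF} W. Doeblin and R. Fortet, Sur des cha\^{\i}nes \`a liaisons compl\`etes, \emph{Bull. Soc. Math. France} 65 (1937).

\bibitem{DPQSZ} X. Dou, B. Perthame, C. Qi, D. Salort and Z. Zhou, An infinite-times renewal equation, arXiv:2304.01605.

\bibitem{FS} C. Fonte and V. Schmutz, Long time behavior of an age- and leaky memory-structured neuronal population equation, \emph{SIAM J. Math. Anal.} 54 (2022).

\bibitem{GT} C. Gallesco and D. Y. Takahashi, Mixing rates for potentials of non-summable variations, arXiv:2006.06824.

\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{JW} P.-E. Jabin and Z. Wang, Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels, \emph{Invent. Math.} 214 (2018).

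\bibitem{Jac} J. Jacod, Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales, \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975).

\bibitem{JO} A. Johansson and A. \"Oberg, Square summability of variations of $g$-functions and uniqueness of $g$-measures, \emph{Math. Res. Lett.} 10 (2003).

\bibitem{MW} M. Maxwell and M. Woodroofe, Central limit theorems for additive functionals of Markov chains, \emph{Ann. Probab.} 28 (2000).

\bibitem{MiW} S. Mischler and Q. Weng, Relaxation in time elapsed neuron network models in the weak connectivity regime, \emph{Acta Appl. Math.} 157 (2018).

\bibitem{PPS} K. Pakdaman, B. Perthame and D. Salort, Dynamics of a structured neuron population, \emph{Nonlinearity} 23 (2010).

\bibitem{PNMG} C. Pozzorini, R. Naud, S. Mensi and W. Gerstner, Temporal whitening by power-law adaptation in neocortical neurons, \emph{Nat. Neurosci.} 16 (2013).

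\bibitem{TPS} N. Torres, B. Perthame and D. Salort, A multiple time renewal equation for neural assemblies with elapsed time model, \emph{Nonlinearity} 35 (2022).

\bibitem{Tsy} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.

\end{thebibliography}

\end{document}
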